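\documentclass[12pt]{amsart}
\usepackage[top=1.5in, bottom=1.5in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title[Oscillatory ergodic Hilbert transforms]{A Short Proof of the Sparse Bound for Oscillatory Ergodic Hilbert Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krause, Lacey and Wierdl proved a $(1,r)$ sparse bound, with constant $O(\frac1{r-1})$, for maximal truncations of discrete singular integrals whose dyadic pieces have small correlations. We give a short proof, with the same hypotheses and the same dependence on $r$. The supremum over truncations is removed by telescoping the squares of the partial sums and applying one $TT^*$ estimate locally. This replaces the Rademacher--Menshov inequality and the decompositions that prepare for it. We also recover their pointwise ergodic theorem for Hardy field phases and their sparse bound for random one-sided Hilbert transforms.
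\end{abstract}

\maketitle

\section{Introduction}

This paper concerns discrete singular integrals with rough kernels, near the $\ell^1$ endpoint. We reprove the main theorem of Krause, Lacey and Wierdl \cite{KLW}. As in that work, cancellation is extracted by the $TT^*$ method of Fefferman \cite{F} and Christ \cite{Ch}, which Urban and Zienkiewicz \cite{UZ} and LaVictoire \cite{LaV} had used on the integers. The difference lies in the treatment of maximal truncations.

We first fix the language of sparse bounds. For a finite interval $I\subset\Z$, write
\[
\langle f\rangle_{I,r}=\Bigl(\frac1{|I|}\sum_{x\in I}|f(x)|^r\Bigr)^{1/r},
\qquad \langle f\rangle_I=\langle f\rangle_{I,1}.
\]
A family $\mathcal S$ of intervals is \emph{sparse} if there are pairwise disjoint sets $E_S\subset S$, $S\in\mathcal S$, with $|E_S|\ge\frac14|S|$. We denote by $\|T:(1,r)\|$ the best constant $A$ in
\[
|\langle Tf,g\rangle|\le A\sup_{\mathcal S\text{ sparse}}\ \sum_{S\in\mathcal S}|S|\langle f\rangle_S\langle g\rangle_{S,r},
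\]
where $f$ and $g$ are finitely supported. For the weighted inequalities that such a bound implies, see \cite{CCDO}.

Given complex numbers $a(n)$ with $|a(n)|\le1$, put
\[
\HH_a^*f(x)=\sup_{N\ge1}\Bigl|\sum_{n\ge N}\frac{a(n)}nf(x-n)\Bigr|,
\qquad
\mu_j=\sum_{2^{j-1}<n\le2^j}\frac{a(n)}n\delta_n\quad(j\ge0),
\]
and let $\tilde\mu_j(x)=\overline{\mu_j(-x)}$. The main theorem is the following.

\begin{theorem}[\cite{KLW}]\label{t:main}
Let $\epsilon>0$ and $C\ge1$, and assume that for $j,k>C$,
\begin{align}
|\mu_j*\tilde\mu_j(x)|&\lesssim2^{-(1+\epsilon)j}, &&x\ne0,\label{e:diag}\\
\|\mu_j*\tilde\mu_k\|_\infty&\lesssim2^{-\epsilon k-j}, &&k+C\le j.\label{e:off}
\end{align}
Then
\[
\|\HH_a^*:(1,r)\|\lesssim\frac1{r-1},\qquad 1<r<2.
\]
\end{theorem}

The proof in \cite{KLW} follows a scheme of Krause and Lacey \cite{KL1,KL2}. One passes to shifted dyadic grids, makes a Calder\'on--Zygmund decomposition, separates standard from non-standard intervals, and sorts the latter by density. A second recursion removes the set where many intervals overlap. The remaining intervals are arranged in generations, to which the Rademacher--Menshov inequality applies.

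That inequality is also used in later work on rough maximal truncations by Paluszy\'nski and Zienkiewicz \cite{PZ}, Lai \cite{Lai} and Wu \cite{Wu}. For weak-type bounds on Euclidean space the scheme has been streamlined by Bhojak and Shrivastava \cite{BS}, who also point to \cite{IKM} for a simplified approach on the line. The argument of \cite{BS} avoids the second recursion, but retains the shifted grids, the overlap count and a variational Rademacher--Menshov inequality.

We use instead the numerical inequality
\begin{equation}\label{e:tele}
\max_j|S_j|^2\le2\sum_j|\phi_j|\,|S_j|,\qquad\text{where } S_j=\sum_{k\le j}\phi_k .
\end{equation}
It follows by summing $|S_j|^2-|S_{j-1}|^2=2\operatorname{Re}(S_j\overline{\phi_j})-|\phi_j|^2$. When $\phi_j=\mu_j*f_j$, the $\ell^1$ norm of the right side involves only averages of $|S_j|$ over intervals of length $2^j$. Since $S_j$ contains no scale larger than $2^j$, these averages are controlled by the $\ell^2$ estimate \emph{without} a supremum. The number of scales that meet at a point never enters. The resulting proof uses one dyadic grid and one stopping time. It needs no separate $\ell^q$ theory and no interpolation theorem, and its only outside input is the Hardy--Littlewood weak-type inequality.

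The individual ingredients are old. Inequality \eqref{e:tele} is the discrete form of $\sup|F|^2\le2\int|F||F'|$, familiar from Gallagher's proof of the large sieve \cite{G}. For nonnegative terms it is a standard tool for positive dyadic operators; see \cite{COV}. We split $f$ according to its size, as in \cite{UZ,PZ}, and construct the sparse family by the recursion of Lacey \cite{La}, as in \cite{KLW}. The step that appears to be new is the combination of \eqref{e:tele}, across scales, with a localized $TT^*$ bound.

The motivation for Theorem~\ref{t:main} is ergodic. By a \emph{system} we mean a $\sigma$-finite measure space $Y$ with an invertible measure-preserving map $\tau$, and we write $\tau^nf=f\circ\tau^n$. Cotlar \cite{Cot} showed that the symmetric sums of $\sum_{n\ne0}\tau^nf/n$ converge almost everywhere. The one-sided series can diverge, even for $f$ of mean zero \cite{H}. Oscillation restores convergence. The admissible phases, defined in \S3, include $p(t)=t^c$ for non-integer $c>1$.

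\begin{theorem}[\cite{KLW}]\label{t:hardy}
Let $p$ be an admissible Hardy field function. In every system, and for every $f\in L^q(Y)$ with $1\le q<\infty$, the series
\[
\sum_{n\ge1}\frac{e(p(n))}n\,\tau^nf
\]
converges almost everywhere. The supremum of the moduli of its tails is of weak type $(1,1)$ and is bounded on $L^q(Y)$ for $1<q<\infty$.
\end{theorem}

This answers a question of Rosenblatt \cite{R}; see \cite{KLW} for the history, including earlier answers by Demeter and Cuny. Random coefficients need not satisfy \eqref{e:off}. They do satisfy an averaged form of it, which is all that our argument requires.

\begin{theorem}[\cite{KLW}]\label{t:random}
Let $a(n)=X_n$, where the $X_n$ are independent, uniformly bounded random variables of mean zero. Almost surely,
\[
\|\HH_a^*:(1,r)\|\lesssim_\omega\frac1{r-1},\qquad1<r<2,
\]
and the conclusions of Theorem~\ref{t:hardy} hold with $X_n$ in place of $e(p(n))$.
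\end{theorem}

Theorem~\ref{t:main} is proved in full in \S2. Theorems~\ref{t:hardy} and~\ref{t:random} are deduced in \S3 and \S4.

\subsection{Notation}
We write $e(t)=e^{2\pi it}$ and $r'=r/(r-1)$. For $k\ge0$, $\D_k$ is the set of dyadic intervals $[2^ku,2^k(u+1))\cap\Z$, $u\in\Z$. For an interval $I$, set $I^+=I\cup(I+|I|)$. The uncentered Hardy--Littlewood maximal function on $\Z$ is $M_{HL}$; it satisfies $|\{M_{HL}f>1\}|\le2\|f\|_1$. The constants implied by $\lesssim$ may depend on the constants in the hypotheses, but never on $r$.

\section{The Maximal Estimate}

We will often use the trivial bounds
\begin{equation}\label{e:triv}
|\mu_j|\le2^{1-j}\one_{(0,2^j]},\qquad\|\mu_j\|_1\le1,\qquad\|\mu_j\|_2^2\le2^{1-j}.
\end{equation}
They give $\|\mu_j*\tilde\mu_k\|_\infty\le2^{1-j}$, so the restriction $j,k>C$ in Theorem~\ref{t:main} can be dropped after enlarging the implied constants. We may also assume $\epsilon\le1$.

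\subsection{The Recursive Step}
For a dyadic interval $Q$, define
\[
T_Qf(x)=\max_{1\le N\le|Q|}\Bigl|\sum_{n=1}^N\frac{a(n)}n(f\one_Q)(x-n)\Bigr|.
\]
This function is supported in $Q^+$.

\begin{lemma}\label{l:rec}
There is a constant $A$ with the following property. For every dyadic interval $Q$, all functions $f$ and $g\ge0$, and $1<r<2$, there is a family $\mathcal P$ of disjoint dyadic subintervals of $Q$, of total length at most $\frac12|Q|$, such that
\[
\langle T_Qf,g\rangle\le Ar'|Q|\langle f\rangle_Q\langle g\rangle_{Q^+,r}+\sum_{P\in\mathcal P}\langle T_Pf,g\rangle .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}, assuming Lemma~\ref{l:rec}]
We may take $g\ge0$ and, after a translation, suppose that $f$ and $g$ are supported in a dyadic interval $Q_0$. A tail is a difference of two partial sums, so $\HH_a^*f\le2T_{Q_0}f$ on $Q_0$. Apply the lemma to $Q_0$, then to each interval it produces, and so on. The process ends, because lengths decrease.

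For each interval $Q$ that occurs, let $E_Q$ be $Q$ with the intervals of its family $\mathcal P$ removed. These sets are disjoint, and $|E_Q|\ge\frac12|Q|=\frac14|Q^+|$. Thus the intervals $Q^+$ form a sparse family, and
\[
\langle\HH_a^*f,g\rangle\le2Ar'\sum_Q|Q^+|\langle f\rangle_{Q^+}\langle g\rangle_{Q^+,r}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{l:rec}}\label{s:rec}
All of the cancellation is in the next lemma, which is proved in \S\ref{s:l2}.

\begin{lemma}\label{l:l2}
Let $0\le s\le L$ be integers. Let $f_s,\dots,f_L$ be finitely supported functions such that, for $s\le j\le L$,
\begin{equation}\label{e:pack}
\|f_j\|_\infty\le2^{j-s},\qquad\sum_{k=s}^j\langle f_k\rangle_J\le1\quad\text{for all }J\in\D_j.
\end{equation}
Then
\[
\Bigl\|\max_{s\le j\le L}\Bigl|\sum_{k=s}^j\mu_k*f_k\Bigr|\,\Bigr\|_2^2\lesssim2^{-\epsilon s/2}\sum_{k=s}^L\|f_k\|_1 .
\]
\end{lemma}

Let $|Q|=2^L$. If $\langle f\rangle_Q$ or $\langle g\rangle_{Q^+,r}$ vanishes, take $\mathcal P$ empty. Otherwise normalize so that $\langle f\rangle_Q=\langle g^r\rangle_{Q^+}=\frac1{12}$. Let $\mathcal P$ consist of the maximal dyadic $P\subset Q$ with
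\[
\langle f\rangle_P>1\quad\text{or}\quad\langle g^r\rangle_{P^+}>1.
\]
These intervals lie in $\{M_{HL}(|f|\one_Q+g^r\one_{Q^+})>1\}$, so their total length is at most $\frac12|Q|$. For $0\le k\le L$, put
\[
G_k=Q\setminus\bigcup\{P\in\mathcal P:|P|\ge2^k\}.
\]
These sets increase with $k$. If $I\in\D_k$ meets $G_k$, then $I\subset Q$ and $I$ lies in no member of $\mathcal P$. Hence
\begin{equation}\label{e:good}
\langle f\rangle_I\le1\quad\text{and}\quad\langle g^r\rangle_{I^+}\le1\qquad\text{if }I\in\D_k\text{ meets }G_k .
\end{equation}

For $2^{k-1}<n\le2^k$ we have $\one_Q=\one_{G_k}+\sum_{P\in\mathcal P:\,|P|\ge n}\one_P$. Insert this into the $n$th term in the definition of $T_Qf$. The terms belonging to a given $P$ contribute at most $T_Pf$. The other terms form complete blocks $\mu_k*(f\one_{G_k})$ and at most one incomplete block. The latter is bounded by $|\mu_k|*|f\one_{G_k}|\le4$, by \eqref{e:triv} and \eqref{e:good}.

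Next we split the complete blocks by the size of $f$. Let $F_0=\{|f|\le1\}$, and $F_i=\{2^{i-1}<|f|\le2^i\}$ for $i\ge1$. By \eqref{e:good}, $|f|\le2^k$ on $G_k$, so
\[
f\one_{G_k}=\sum_{s=0}^kf_{k,s},\qquad f_{k,s}=f\one_{G_k\cap F_{k-s}}.
\]
We arrive at the pointwise bound
\begin{equation}\label{e:point}
T_Qf\le4\cdot\one_{Q^+}+\sum_{s=0}^LU_s+\sum_{P\in\mathcal P}T_Pf,
\qquad U_s=\max_{s\le j\le L}\Bigl|\sum_{k=s}^j\mu_k*f_{k,s}\Bigr|.
\end{equation}
Since $\langle\one_{Q^+},g\rangle\le2|Q|$, it remains to show that $\sum_s\langle U_s,g\rangle\lesssim r'|Q|$.

Fix $s$. The sets $F_i$ are disjoint, so $\sum_{k=s}^j|f_{k,s}|\le|f|\one_{G_j}$. With \eqref{e:good}, this shows that the functions $f_{k,s}$ satisfy \eqref{e:pack}. Lemma~\ref{l:l2} gives
\begin{equation}\label{e:U}
\|U_s\|_2^2\lesssim2^{-\epsilon s/2}\|f\one_Q\|_1 .
\end{equation}
As $U_s$ is supported in $Q^+$, it follows that $\|U_s\|_1\lesssim2^{-\epsilon s/4}|Q|$. Ignoring cancellation, we also have
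\[
\langle U_s,g^r\rangle\le\sum_k\sum_y|f_{k,s}(y)|\sum_x|\mu_k(x-y)|\,g(x)^r\le4\sum_k\|f_{k,s}\|_1\le4|Q|,
\]
where the sum over $x$ is at most $4$ for $y\in G_k$, by \eqref{e:triv} and \eqref{e:good}. H\"older's inequality now yields
\[
\langle U_s,g\rangle\le\|U_s\|_1^{1/r'}\langle U_s,g^r\rangle^{1/r}\lesssim2^{-\epsilon s/(4r')}|Q|.
\]
The sum over $s\ge0$ is $\lesssim r'|Q|$, as required.\qed

\subsection{Proof of Lemma~\ref{l:l2}}\label{s:l2}
Write $\phi_k=\mu_k*f_k$ and $S_j=\sum_{k=s}^j\phi_k$. The interval $B_j(y)=(y-2^j,y+2^j)$ is covered by three members of $\D_j$, so
\begin{equation}\label{e:ball}
\sum_{k=s}^j\|f_k\one_{B_j(y)}\|_1\le3\cdot2^j .
\end{equation}

We first estimate $S_L$ alone. For $k\le j$,
\begin{equation}\label{e:TT}
\langle\phi_j,\phi_k\rangle=\sum_yf_j(y)\sum_{z\in B_j(y)}\overline{f_k(z)}\;(\mu_j*\tilde\mu_k)(z-y).
\end{equation}
When $k=j$, separate the term $z=y$ and use \eqref{e:diag} for the rest. When $k+C\le j$, use \eqref{e:off}. In view of \eqref{e:ball} and \eqref{e:pack}, this gives
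\begin{gather}
\|\phi_j\|_2^2\lesssim2^{-j}\|f_j\|_2^2+2^{-\epsilon j}\|f_j\|_1\lesssim2^{-\epsilon s}\|f_j\|_1,\notag\\
|\langle\phi_j,\phi_k\rangle|\lesssim2^{-\epsilon k}\|f_j\|_1,\qquad k+C\le j.\label{e:cross}
\end{gather}
For $|j-k|<C$, use $|\langle\phi_j,\phi_k\rangle|\le\|\phi_j\|_2^2+\|\phi_k\|_2^2$. Summing over $j,k\ge s$, we obtain
\begin{equation}\label{e:lin}
\|S_L\|_2^2\lesssim2^{-\epsilon s}\sum_{k=s}^L\|f_k\|_1 .
\end{equation}

Now localize. On $(y,y+2^j]$, the function $S_j$ is unchanged if each $f_k$ is replaced by $f_k\one_{B_j(y)}$, and this replacement preserves \eqref{e:pack}. So \eqref{e:lin}, with $j$ in place of $L$, and \eqref{e:ball} give
\[
\sum_{y<x\le y+2^j}|S_j(x)|^2\lesssim2^{j-\epsilon s}.
\]
By Cauchy--Schwarz and \eqref{e:triv}, $\sum_x|\mu_j(x-y)|\,|S_j(x)|\lesssim2^{-\epsilon s/2}$ for every $j$ and $y$. Finally, by \eqref{e:tele},
\[
\bigl\|\max_j|S_j|\bigr\|_2^2
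\le2\sum_j\sum_y|f_j(y)|\sum_x|\mu_j(x-y)|\,|S_j(x)|
\lesssim2^{-\epsilon s/2}\sum_j\|f_j\|_1 .
\]
This proves Lemma~\ref{l:l2} and completes the proof of Theorem~\ref{t:main}.\qed

\subsection{Norm Inequalities}
For the applications we record a standard consequence.

\begin{cor}\label{c:norm}
Under the hypotheses of Theorem~\ref{t:main}, $\HH_a^*$ is of weak type $(1,1)$, and of strong type $(q,q)$ for $1<q<\infty$.
\end{cor}

\begin{proof}
Fix $1<r<\min(2,q')$. Every sparse form is at most
\[
4\bigl\langle M_{HL}f,(M_{HL}|g|^r)^{1/r}\bigr\rangle\lesssim_q\|f\|_q\|g\|_{q'},
\]
which gives the strong type bound.

For the weak type bound, let $f$ be supported in $Q=[0,2^L)$. Carry out the construction of \S\ref{s:rec} with $g=0$ and without normalizing $f$; neither \eqref{e:point} nor \eqref{e:U} used the normalization. We have $\sum_P|P^+|\le2\|f\|_1$ and $\|\sum_sU_s\|_2^2\lesssim\|f\|_1$. Hence
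\[
|\{x\in Q:\HH_a^*f(x)>10\}|\le|\{T_Qf>5\}|\lesssim\|f\|_1 .
\]
Let $L\to\infty$, noting that $\HH_a^*f$ vanishes on the negative integers. The claim follows by homogeneity and translation invariance.
\end{proof}

\section{Application to Hardy Fields}

A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation.

\begin{definition}\label{d:adm}
A Hardy field function $p$ is \emph{admissible} if there are an integer $m\ge1$ and numbers $M\ge1$, $0<\delta<\frac12$, $\alpha\in[\delta,1-\delta]$ and $0\le\eta\le2^{-m-3}\delta$ such that
\[
M^{-1}t^{m+\alpha-\eta-i}\le|p^{(i)}(t)|\le Mt^{m+\alpha+\eta-i},\qquad t\ge1,\quad0\le i\le m+2 .
\]
\end{definition}

This is the definition of \cite{KLW}, with the requirement that $\eta$ be sufficiently small in terms of $\delta$ and $m$ made explicit. We have also inserted absolute values, since the derivative of order $m+2$ of $t^{m+\alpha}$ is negative. Only the case $i=m+2$ will be used.

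\begin{lemma}\label{l:check}
If $p$ is admissible, then $a(n)=e(p(n))$ satisfies \eqref{e:diag} and \eqref{e:off} with $\epsilon=2^{-m-2}\delta$.
\end{lemma}

Theorem~\ref{t:hardy} follows from this lemma, Corollary~\ref{c:norm}, and the next proposition.

\begin{proposition}\label{p:erg}
Suppose that $a$ satisfies \eqref{e:diag} and the conclusion of Corollary~\ref{c:norm}. Then the conclusions of Theorem~\ref{t:hardy} hold with $a(n)$ in place of $e(p(n))$.
\end{proposition}

\begin{proof}
Calder\'on's transference principle \cite{Cal} states that, for finitely supported kernels $K_N$, a weak or strong type $(q,q)$ bound for $\sup_N|K_N*f|$ on $\Z$ implies the same bound for $\sup_N|\sum_nK_N(n)\tau^nf|$ in every system. Thus the supremum of the partial sums of our series is of weak type $(1,1)$ and bounded on $L^q(Y)$ for $1<q<\infty$. Once the series converges, its tails are at most twice this supremum. By density, it suffices to prove convergence for $f\in L^2\cap L^\infty$.

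By \eqref{e:diag} and \eqref{e:triv}, $\|\widehat{\mu_j}\|_\infty^2\le\|\mu_j*\tilde\mu_j\|_1\lesssim2^{-\epsilon j}$. For $j\ge1$ and an interval $I\subset(2^{j-1},2^j]$, the Dirichlet kernel $\widehat{\one_I}$ has $L^1$ norm $\lesssim j$. So $\|\widehat{\mu_j\one_I}\|_\infty\lesssim j2^{-\epsilon j/2}$, and by the spectral theorem
\[
\Bigl\|\sum_{n\in I}\frac{a(n)}n\tau^nf\Bigr\|_2\lesssim j2^{-\epsilon j/2}\|f\|_2 .
\]
Cut each $(2^{j-1},2^j]$ into at most $j$ intervals of length at most $2^j/j$. The norms above are summable over all these intervals, so the partial sums converge almost everywhere along the cut points. Between consecutive cut points they vary by at most $2\|f\|_\infty/j$, which tends to zero.
\end{proof}

\subsection{Proof of Lemma~\ref{l:check}}
As in \cite{KLW}, we use van der Corput's estimate \cite[Satz 4]{vdC}. Let $d\ge2$ and $K=2^d$. If $\psi$ is real and $C^d$ on a real interval $I$ of length at most $N$, and $0<\lambda\le|\psi^{(d)}|\le h\lambda$ there, then
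\begin{equation}\label{e:vdc}
\Bigl|\sum_{n\in I}e(\psi(n))\Bigr|\lesssim hN\bigl(\lambda^{1/(K-2)}+N^{-2/K}+(N^d\lambda)^{-2/K}\bigr).
\end{equation}

Let $k\le j$ with $k$ large, let $x\ge1$, and put $N=2^k$ and $\psi(t)=p(t+x)-p(t)$. Since $p^{(m+2)}$ has constant sign, $|\psi^{(m+1)}(t)|=\int_t^{t+x}|p^{(m+2)}|$. As $\alpha+\eta<1$, it follows that
\[
\min(x,N)N^{\alpha-2-\eta}\lesssim|\psi^{(m+1)}(t)|\lesssim\min(x,N)N^{\alpha-2+\eta},\qquad N/2\le t\le N.
\]
Apply \eqref{e:vdc} with $d=m+1$, with $\lambda$ a constant multiple of the left side, and with $h\lesssim N^{2\eta}$. Then $\lambda\lesssim N^{-\delta}$ and $N^d\lambda\gtrsim N^{\delta/2}$. For every interval $I\subset[N/2,N]$ we get
\[
\Bigl|\sum_{n\in I}e(\psi(n))\Bigr|\lesssim N^{1+2\eta-\delta/K}\le N^{1-\epsilon}.
\]
Now
\begin{equation}\label{e:corr}
\mu_j*\tilde\mu_k(x)=\sum_{\substack{2^{k-1}<n\le2^k\\2^{j-1}<n+x\le2^j}}\frac{a(n+x)\overline{a(n)}}{n(n+x)},
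\end{equation}
and the weights $\frac1{n(n+x)}$ are decreasing and at most $2^{2-j-k}$. Summation by parts gives $|\mu_j*\tilde\mu_k(x)|\lesssim2^{-j-\epsilon k}$ for $x\ge1$. This suffices: for $k<j$ the convolution vanishes when $x\le0$, and for $k=j$ its modulus is even.\qed

\section{Random Coefficients}

We prove Theorem~\ref{t:random}. We may assume that $|X_n|\le1$.

\subsection{Probabilistic Preliminaries}
For $k<j$ and $I\in\D_k$ with $I\subset[0,2^j)$, let $V_I=2^j\max_I|\mu_j*\tilde\mu_k|$. These local maxima also appear in \cite{KLW}. We need only their average,
\[
W_{j,k}=2^{k-j}\sum_{I\in\D_k,\ I\subset[0,2^j)}V_I .
\]

\begin{lemma}\label{l:prob}
Almost surely, \eqref{e:diag} holds with $\epsilon=\frac14$, and $W_{j,k}\lesssim_\omega2^{-k/8}$ for all $j>k\ge0$.
\end{lemma}

\begin{proof}
By Azuma's inequality \cite{Az}, a sum of $N$ martingale differences bounded by $b$ has $q$th absolute moment $\lesssim_q(b\sqrt N)^q$. For $x\ge1$, the terms of \eqref{e:corr}, in order of increasing $n$, are martingale differences. Hence
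\begin{equation}\label{e:mom}
\mathbb E|\mu_j*\tilde\mu_k(x)|^q\lesssim_q2^{-q(j+k/2)},\qquad k\le j,\quad x\ge1 .
\end{equation}
In particular,
\[
\mathbb E\sum_j\sum_{1\le x<2^j}|2^{5j/4}\mu_j*\tilde\mu_j(x)|^8\lesssim\sum_j2^{-j}<\infty,
\]
which proves the first claim.

Fix $k<j$ and condition on $X_1,\dots,X_{2^k}$. Since $n+x>2^k$ in \eqref{e:corr}, the bound \eqref{e:mom} holds conditionally, with the same constant. Thus the conditional fourth moment of $V_I$ is $\lesssim2^k2^{-2k}=2^{-k}$. Among the remaining variables, $V_I$ depends only on those with index in $I^+$. So $V_I$ and $V_{I'}$ are conditionally independent unless $I$ and $I'$ are equal or adjacent.

It follows that $W_{j,k}$ has conditional mean $\lesssim2^{-k/4}$ and conditional variance $\lesssim2^{k-j}2^{-k/2}$. By Chebyshev's inequality, for a large absolute constant $A$,
\[
\mathbb P(W_{j,k}>A2^{-k/8})\lesssim2^{k-j}2^{-k/4}.
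\]
This is summable over $j>k\ge0$, and the Borel--Cantelli lemma gives the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{t:random}}
Fix an outcome for which Lemma~\ref{l:prob} holds. In \S2, hypothesis \eqref{e:off} was used only to derive \eqref{e:cross}. Suppose that the $f_k$ satisfy \eqref{e:pack}. A translate of $I\in\D_k$ is covered by two members of $\D_k$, so for $k<j$, \eqref{e:TT} gives
\[
|\langle\phi_j,\phi_k\rangle|\le\sum_y|f_j(y)|\sum_I2^{-j}V_I\,\|f_k\one_{y+I}\|_1\le2W_{j,k}\|f_j\|_1 .
\]
This is \eqref{e:cross} with $\epsilon=\frac18$. Therefore \S2 yields the sparse bound and the conclusion of Corollary~\ref{c:norm}, and Proposition~\ref{p:erg} yields the ergodic statements.\qed

\end{document}
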